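\documentclass[12pt,a4paper]{amsart}
\usepackage{mathptmx}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\baselineskip=17pt

\title[Finite orbits on $\lambda$-dendroids]{Finite orbits for solvable and amenable group actions on $\lambda$-dendroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the metabelian group $\Z\wr\Z$ acts on a chainable $\lambda$-dendroid with no finite orbit, whereas a solvable group of finite Hirsch length $h$ always has an orbit of at most $2^h$ points on a $\lambda$-dendroid. For any group without free noncommutative subgroups, an action on a $\lambda$-dendroid has either an orbit whose size is a power of $2$ or an invariant dyadic Cantor set of subcontinua.
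\end{abstract}
\maketitle

\section{Introduction}

We begin by fixing the terminology. Then we recall the known fixed point theorems, formulate the problem, and state our results.

\subsection{Basic notions}
All groups are discrete and act by homeomorphisms. The {\it derived series} of a group $G$ is defined by $G^{(0)}=G$ and $G^{(i+1)}=[G^{(i)},G^{(i)}]$. The {\it Hirsch length} of a solvable group $G$ is
$$
h(G)=\sum_{i\geq 0}\dim_\Q\big((G^{(i)}/G^{(i+1)})\otimes\Q\big).
$$
It does not increase on passing to a subgroup or a quotient. It is finite for polycyclic groups and for the solvable Baumslag--Solitar groups. The {\it lamplighter group}
\begin{equation}\label{pres}
\Z\wr\Z=\langle\, s,t\mid [t,s^{-n}ts^n]=1\ \text{for all}\ n\geq 1\,\rangle
\end{equation}
is metabelian, hence amenable, and has infinite Hirsch length.

A {\it continuum} is a nonempty compact connected metric space. It is {\it decomposable} if it is the union of two proper subcontinua, and {\it indecomposable} otherwise. It is {\it hereditarily decomposable} if each of its subcontinua with more than one point is decomposable, and {\it hereditarily unicoherent} if the intersection of any two subcontinua is connected or empty. A continuum with both hereditary properties is a {\it $\lambda$-dendroid}. An arcwise connected $\lambda$-dendroid is a {\it dendroid}, and a locally connected one is a {\it dendrite}. A continuum is {\it chainable} if it is homeomorphic to an inverse limit of arcs. Chainable continua are hereditarily unicoherent. Our general reference for these notions is \cite{Na}.

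\begin{exa}
The closure in the plane of the graph of $\sin(1/x)$, $0<x\leq 1$, is a chainable $\lambda$-dendroid but not a dendroid. The first coordinate maps it onto $[0,1]$, and the point inverses of this map are nowhere dense subcontinua.
\end{exa}

\subsection{Backgrounds and the main theorems}
The $\lambda$-dendroids are a classical setting for fixed point theory. In 1938, Hamilton proved that each homeomorphism of a $\lambda$-dendroid has a fixed point (see \cite{Ha}). In 1969, Gray obtained a common fixed point for commuting families of monotone surjections, and thus for abelian groups (see \cite{Gr}). In 1976, Ma\'nka proved that $\lambda$-dendroids have the fixed point property for all continuous maps (see \cite{Ma}). Hereditary decomposability is essential here: there are tree-like continua with fixed point free maps and homeomorphisms (see \cite{Be,FM}), and Boro\'nski found two commuting homeomorphisms of a one-dimensional nonseparating plane continuum with no common fixed point (see \cite{Bo}).

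For nonabelian groups, the known results concern arcwise connected spaces. On a uniquely arcwise connected continuum, and so on a dendroid, nilpotent groups have a fixed point by Shi and Sun \cite{SS}. On the same spaces there is an orbit of at most two points for solvable groups, by Shi and Zhou \cite{SZ}, and for countable amenable groups, by Shi and Ye \cite{SY}. On dendrites, Duchesne and Monod reached this conclusion for all groups without free noncommutative subgroups (see \cite{DM}).

These two lines of work lead to the following problem, to which we know of no earlier answer.

\medskip
\noindent{\bf Problem.} {\it Must an action of a solvable or amenable group on a $\lambda$-dendroid have a finite orbit?}
\medskip

Our main theorem gives a negative answer, already for a metabelian group with two generators.

\begin{thm}\label{main}
There is a chainable $\lambda$-dendroid $X$ with the following properties.
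\begin{enumerate}
\item $\Z\wr\Z$ acts on $X$ with no finite orbit.
\item For each integer $k\geq 0$, there is an action of $\Z\wr\Z$ on $X$ whose smallest orbit has exactly $2^k$ points.
\end{enumerate}
\end{thm}

The next theorem describes what remains true. It applies in particular to all amenable groups, and Theorem \ref{main} shows that each of its cases occurs.

\begin{thm}\label{structure}
Let $G$ be a group containing no free noncommutative subgroup, acting on a $\lambda$-dendroid $X$. Then at least one of the following holds.
\begin{enumerate}
\item Some orbit has exactly $2^k$ points, for an integer $k\geq 0$.
\item There are subgroups $G=G_0>G_1>G_2>\cdots$, each of index $2$ in the preceding one, a closed invariant set $M\subset X$, and a continuous equivariant map of $M$ onto the Cantor set $\varprojlim G/G_k$ whose point inverses are continua.
\end{enumerate}
\end{thm}

A solvable counterexample to the Problem must have infinite Hirsch length:

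\begin{thm}\label{rank}
Every action of a solvable group $G$ with $h(G)<\infty$ on a $\lambda$-dendroid has an orbit of exactly $2^k$ points for some $k\leq h(G)$.
\end{thm}

We also extend Gray's theorem on abelian groups as follows.

\begin{thm}\label{fixed}
Every action of a nilpotent group or of a torsion group on a $\lambda$-dendroid has a fixed point.
\end{thm}

The positive results come from replacing the action on the continuum by an action on an arc. The displacement and ping-pong argument used for this is adapted from the proof of the Tits alternative for dendrites in \cite{DM}. Here it is combined with classical theorems of Sorgenfrey and Kuratowski. The continuum in Theorem \ref{main} is the inverse limit of a variant of Delahaye's period doubling map \cite{De}; see \cite{IR} for related inverse limits. The shift has periodic points, and we add a second homeomorphism which gives all of them infinite orbits. To make it commute with its conjugates, we use the device behind Plante's action of $\Z\wr\Z$ on the line (see \cite{Pl}).

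Section 2 collects facts about continua and about solvable groups acting on an arc. Section 3 constructs the induced actions on arcs and proves Theorems \ref{structure}, \ref{rank} and \ref{fixed}. Section 4, whose construction is independent of Section 3, proves Theorem \ref{main}.

\section{Preliminaries}

This section contains the three tools needed later: a Helly property, the structure of irreducible continua, and a lemma on translation numbers.

\subsection{Subcontinua}
We use the following elementary facts (see \cite[Chapters V and VI]{Na}). A continuum which has a proper subcontinuum with nonempty interior is decomposable. A nonempty open subset of a nondegenerate continuum contains a nondegenerate continuum. If $N$ is a subcontinuum of a continuum $Y$ and $Y\setminus N$ is the union of disjoint open sets $U$ and $V$, then $N\cup U$ is a continuum.

The next lemma is well known.

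\begin{lem}\label{helly}
In a hereditarily unicoherent continuum, the intersection of a nonempty family of pairwise intersecting subcontinua is a continuum. In particular, it is nonempty.
\end{lem}

\begin{proof}
Let $A,B,C$ be pairwise intersecting subcontinua. The set $A\cap(B\cup C)$ is connected, and it is the union of the nonempty closed sets $A\cap B$ and $A\cap C$. Hence $A\cap B\cap C\neq\emptyset$. It follows that if $A_1,\dots,A_n$ are pairwise intersecting subcontinua, then so are $A_1\cap A_n,\dots,A_{n-1}\cap A_n$. Induction gives the lemma for finite families. The general case follows, since the intersection of a downward directed family of continua is a continuum.
\end{proof}

\subsection{Triods and irreducible continua}
A continuum $Y$ is a {\it triod} if it has a subcontinuum $N$ such that $Y\setminus N$ is the union of three pairwise disjoint nonempty open sets. It is {\it irreducible} if there are two points of $Y$ which lie in no common proper subcontinuum.

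\begin{thm}[Sorgenfrey \cite{So}; see also {\cite[Chapter XI]{Na}}]\label{sorg}
A nondegenerate hereditarily unicoherent continuum which is not a triod is irreducible.
\end{thm}

\begin{thm}[Kuratowski {\cite[\S 48]{Ku}}; see also \cite{Go}]\label{kur}
If $Y$ is a nondegenerate, irreducible, hereditarily decomposable continuum, then there is a continuous surjection $\pi:Y\to[0,1]$ whose point inverses are nowhere dense subcontinua of $Y$.
\end{thm}

Note that the inverse image under $\pi$ of any closed interval is a continuum.

\begin{lem}\label{induce}
In the situation of Theorem \ref{kur}, for each homeomorphism $g$ of $Y$ there is a unique homeomorphism $\bar g$ of $[0,1]$ with $\pi\circ g=\bar g\circ\pi$.
\end{lem}

\begin{proof}
Choose $y_0,y_1\in Y$ which lie in no common proper subcontinuum, with $\pi(y_0)\leq\pi(y_1)$. The continuum $\pi^{-1}([\pi(y_0),\pi(y_1)])$ must be $Y$, so $\pi(y_0)=0$ and $\pi(y_1)=1$. Suppose that $K$ is a subcontinuum with $\pi(K)=[\alpha,\beta]$ and $\alpha<\beta$. Then
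$$
\pi^{-1}([0,\alpha])\cup K\cup\pi^{-1}([\beta,1])
$$
is a continuum containing $y_0$ and $y_1$, so it equals $Y$. Hence $K$ contains the nonempty open set $\pi^{-1}((\alpha,\beta))$.

Thus the point inverses of $\pi$ are exactly the maximal nowhere dense subcontinua of $Y$, and $g$ permutes them. Since $\pi$ is a quotient map, the lemma follows.
\end{proof}

\subsection{Solvable groups acting on an arc}
The following lemma is in the spirit of \cite{Pl}. We prove it in full, because we need to allow decreasing homeomorphisms and groups which are not finitely generated.

\begin{lem}\label{trans}
Let a solvable group $K$ of finite Hirsch length act on $[0,1]$, and let $H$ be the subgroup of elements which act by increasing maps. Suppose that $H$ has no fixed point in $(0,1)$. Then there are a normal subgroup $A$ of $K$, a nonzero homomorphism $\tau:A\to\R$, and a homomorphism $\chi:K\to\R^\times$ such that
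$$
\tau(gag^{-1})=\chi(g)\tau(a)\qquad(g\in K,\ a\in A),
$$
and $\chi(g)>0$ if and only if $g\in H$.
\end{lem}

\begin{proof}
Let $A$ be the last term of the derived series of $H$ which has no fixed point in $(0,1)$, and let $N=[A,A]$. Both subgroups are normal in $K$. The set $F$ of fixed points of $N$ in $(0,1)$ is nonempty, $K$-invariant, and closed in $(0,1)$. The elements of $A$ commute on $F$. Let $A_0$ be the set of elements of $A$ which fix some point of $F$.

We claim that any $a_1,\dots,a_n\in A_0$ have a common fixed point in $F$. By induction, let $x\in F$ be fixed by $a_1,\dots,a_{n-1}$, and let $y\in F$ be fixed by $a_n$. After replacing $a_n$ by its inverse if necessary, the sequence $(a_n^mx)_{m\geq0}$ is monotone and stays between $x$ and $y$. Its terms are fixed by $a_1,\dots,a_{n-1}$. Its limit therefore lies in $F$ and is fixed by $a_1,\dots,a_n$, which proves the claim.

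So $A_0$ is a subgroup. It contains $N$ and is normal in $K$. Suppose that $A_0=A$. Choose $a_1,\dots,a_n\in A$ whose images span $(A/N)\otimes\Q$, and a common fixed point $x\in F$ of these elements. Each $a\in A$ has a positive power in $\langle a_1,\dots,a_n\rangle N$, and this power fixes $x$. As $a$ is increasing, $a$ itself fixes $x$. This contradicts the choice of $A$. Hence $A_0\neq A$.

An element $a\in A\setminus A_0$ has no fixed point in $(0,1)$. Indeed, such a point would lie in a component of $(0,1)\setminus F$. Then $a$ would fix both ends of that component, and at least one of them is in $F$. Call $a$ {\it positive} if $ax>x$ for all $x\in(0,1)$. For $a\notin A_0$, exactly one of $a$ and $a^{-1}$ is positive, and products of positive elements are positive. If $a$ is positive and $b\in A_0$ fixes $x\in F$, then $ab\notin A_0$ and $abx>x$, so $ab$ is positive. We thus obtain an invariant total order on the abelian group $A/A_0$. This order is Archimedean, because $a^mx\to1$ as $m\to\infty$ whenever $a$ is positive and $x\in(0,1)$.

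By H\"older's theorem there is an order preserving embedding $A/A_0\to\R$, unique up to a positive factor. Let $\tau:A\to\R$ be the resulting homomorphism. Conjugation by $g\in K$ preserves the order of $A/A_0$ if $g\in H$ and reverses it otherwise. By uniqueness, it multiplies $\tau$ by a number $\chi(g)$ of the required sign.
\end{proof}

\section{Induced actions on arcs}

Throughout this section, $G$ acts on a $\lambda$-dendroid $X$ and contains no free noncommutative subgroup. We first study the minimal invariant subcontinua and then iterate the result.

\subsection{Minimal invariant subcontinua}
By Zorn's lemma and compactness, each $G$-invariant subcontinuum contains a minimal one.

\begin{prop}\label{arc}
Let $Y$ be a minimal $G$-invariant subcontinuum of $X$, and suppose that $Y$ is not a point. Then there are an action of $G$ on $[0,1]$ and a continuous equivariant surjection $\pi:Y\to[0,1]$ with connected point inverses. The subgroup $H$ of elements acting by increasing maps has index $2$ in $G$ and has no fixed point in $(0,1)$.
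\end{prop}

\begin{proof}
For each proper subcontinuum $K$ of $Y$ there is $g\in G$ with $gK\cap K=\emptyset$. Otherwise the translates of $K$ would intersect pairwise. By Lemma \ref{helly}, their intersection would then be an invariant proper subcontinuum of $Y$.

Suppose that $Y$ is a triod, say $Y\setminus N=U_1\cup U_2\cup U_3$ as in the definition. Each $K_i=Y\setminus U_i$ is a proper subcontinuum of $Y$. Choose $g_i\in G$ with $g_iK_i\cap K_i=\emptyset$. Then
$$
g_i(Y\setminus U_i)\subset U_i\quad\text{and}\quad g_i^{-1}(Y\setminus U_i)\subset U_i\qquad(i=1,2,3).
$$
Consequently a product $g_{i_1}^{\pm1}\cdots g_{i_n}^{\pm1}$, with $n\geq1$ and with no two consecutive indices equal, sends $N$ into $U_{i_1}$. Such a product is therefore nontrivial. Put $a=g_1g_2$ and $b=g_3ag_3^{-1}$. A nonempty reduced word in $a$ and $b$ is an alternating product of nonzero powers $a^m$ and $b^l=g_3a^lg_3^{-1}$, so it has the form just described. Thus $a$ and $b$ generate a free group of rank two, contrary to our assumption on $G$.

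So $Y$ is irreducible by Theorem \ref{sorg}. Theorem \ref{kur} and Lemma \ref{induce} give the map $\pi$ and the action on $[0,1]$. No point and no proper closed subinterval of $[0,1]$ is $G$-invariant, since its inverse image would be an invariant proper subcontinuum of $Y$. In particular, some $r\in G$ moves $0$, so $H$ has index $2$. If $H$ fixed a point $c\in(0,1)$, then the closed interval with ends $c$ and $rc$, possibly a point, would be $G$-invariant. This is impossible.
\end{proof}

\subsection{The descending sequence}\label{descent}
Put $G_0=G$, and let $Y_0$ be a minimal $G$-invariant subcontinuum of $X$. Suppose that a subgroup $G_k$ and a minimal $G_k$-invariant subcontinuum $Y_k$ have been defined. If $Y_k$ is a point, we stop. Otherwise, apply Proposition \ref{arc} to $G_k$ and $Y_k$ to obtain $\pi_k:Y_k\to[0,1]$. Let $G_{k+1}$ be the index $2$ subgroup of $G_k$ which acts by increasing maps. Let $Y_{k+1}$ be a minimal $G_{k+1}$-invariant subcontinuum of $\pi_k^{-1}(0)$.

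Whenever $Y_k$ is defined, we have $[G:G_k]=2^k$ and
\begin{equation}\label{disjoint}
gY_k\cap Y_k=\emptyset\qquad\text{for all } g\in G\setminus G_k.
\end{equation}
This follows by induction on $k$, because $Y_{k+1}\subset Y_k$ and each $g\in G_k\setminus G_{k+1}$ carries $Y_{k+1}$ into $\pi_k^{-1}(1)$.

\begin{proof}[Proof of Theorem \ref{structure}]
If the construction stops at $Y_k=\{x\}$, then $G_k$ is the stabilizer of $x$ by \eqref{disjoint}. So the orbit of $x$ has $2^k$ points.

If it never stops, put $M=\bigcap_k\bigcup_{g\in G}gY_k$. This set is closed and invariant. By \eqref{disjoint}, for each $x\in M$ and each $k$ there is a unique coset $g_kG_k$ with $x\in g_kY_k$, and this coset is a locally constant function of $x$. The map $x\mapsto(g_kG_k)_k$ is therefore a continuous equivariant map $M\to\varprojlim G/G_k$. The inverse image of any point $(g_kG_k)_k$ is the decreasing intersection $\bigcap_kg_kY_k$, which is a continuum.
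\end{proof}

\begin{proof}[Proof of Theorem \ref{rank}]
Conjugation makes
$$
V=\bigoplus_{i\geq0}(G^{(i)}/G^{(i+1)})\otimes\R
$$
a real representation of $G$ of dimension $h(G)$. For a subgroup $K$ of $G$, consider the composition factors of $V$ as a representation of $K$. Let $c(K)$ be the number of those, counted with multiplicity, which are one-dimensional and on which $K$ acts by positive scalars. We claim that
\begin{equation}\label{count}
c(G_{k+1})\geq c(G_k)+1\qquad\text{whenever $Y_k$ is not a point.}
\end{equation}

Apply Lemma \ref{trans} to the action of $G_k$ on $[0,1]$, obtaining $A$, $\tau$ and $\chi$. Let $i$ be the largest index such that $\tau$ is nonzero on $A\cap G^{(i)}$. The group
$$
W=(A\cap G^{(i)})/(A\cap G^{(i+1)})
$$
embeds $G_k$-equivariantly in $G^{(i)}/G^{(i+1)}$. So $W\otimes\R$ is a $G_k$-subrepresentation of $V$. The map $\tau$ induces a nonzero linear functional on $W\otimes\R$ which transforms by $\chi$. Hence the character $\chi$ is a composition factor of $V$ under $G_k$. It is not counted in $c(G_k)$, but its restriction to $G_{k+1}$ is positive. The factors counted in $c(G_k)$ also remain positive on $G_{k+1}$. This proves \eqref{count}.

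Since $0\leq c(G_k)\leq h(G)$, the construction stops at some $k\leq h(G)$. As above, $Y_k$ is then a point whose orbit has $2^k$ elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Neither kind of group contains a free noncommutative subgroup. It suffices to show that $Y_0$ is a point. Suppose not, and consider the action on $[0,1]$ and the subgroup $H$ given by Proposition \ref{arc}.

An increasing homeomorphism of $[0,1]$ of finite order is the identity. So if $G$ is a torsion group, then $H$ fixes every point of $(0,1)$, a contradiction.

Now let $G$ be nilpotent, and choose $r\in G\setminus H$. It has exactly one fixed point $c$ in $[0,1]$, and $c\in(0,1)$. The stabilizer $S$ of $c$ contains $r$, so $c$ is the only fixed point of $S$. Hence the normalizer of $S$ fixes $c$ and equals $S$. A proper subgroup of a nilpotent group is never its own normalizer, so $S=G$. Again $H$ fixes a point of $(0,1)$, a contradiction.
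\end{proof}

\section{Proof of the main theorem}

We now prove Theorem \ref{main} in five steps. Write $I=[0,1]$, $L=[0,\frac13]$ and $R=[\frac23,1]$, and let $C$ be the middle-third Cantor set. For $j\geq0$, put
$$
E_j=3^{-j}\left(\tfrac13,\tfrac23\right),\qquad
M_j=3^{-j}\left[\tfrac49,\tfrac59\right]\subset E_j,\qquad
R_j=3^{-j}R.
$$
The sets $E_j$ and $R_j$, together with $\{0\}$, form a partition of $I$.

\medskip
\noindent{\bf Step 1}: {\it The interval map.} Define $f$ on $[\frac13,1]$ by
$$
f(x)=\begin{cases}
7/9, & 1/3\leq x\leq 4/9,\\
35/9-7x, & 4/9\leq x\leq 5/9,\\
0, & 5/9\leq x\leq 2/3,\\
x-2/3, & 2/3\leq x\leq 1.
\end{cases}
$$
Extend it to $I$ by setting $f(0)=1$ and requiring that
\begin{equation}\label{self}
f(x/3)=\frac{2+f(x)}{3}\qquad(x\in I).
\end{equation}
The two prescriptions agree at $\frac13$. On $3^{-j}[\frac13,1]$ we have $f(x)=1-3^{-j}(1-f(3^jx))$, so $f$ is a continuous map of $I$ onto $I$. Moreover,
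\begin{equation}\label{renorm}
f(L)\subset R,\qquad f(R)=L,\qquad f^2(x/3)=f(x)/3\quad(x\in I).
\end{equation}
The following properties hold for $j=0$ by inspection, and then for all $j$ by \eqref{self}.

\smallskip
(a) $f(C\cap R_j)\subset C$. Hence $f(C)\subset C$.

(b) $f$ is constant on each of the two components of $E_j\setminus\operatorname{int}M_j$, with values in $C$.

(c) $f$ maps each of $R_j$ and $M_j$ affinely onto a nondegenerate interval with ends in $C$.

\begin{lem}\label{per}
Let $k\geq0$.
\begin{enumerate}
\item A periodic orbit of $f$ which misses $E_0,\dots,E_{k-1}$ has period divisible by $2^k$. Hence every periodic orbit meets some $E_j$.
\item There is a periodic orbit $O_k$ of period $2^k$ which is contained in $M_k\cup\bigcup_jR_j$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $k\geq1$, and let $O$ be such an orbit. By \eqref{renorm}, it alternates between $L$ and $R$, so it has an even period $2m$. The set $3(O\cap L)$ is then a periodic orbit of period $m$ which misses $E_0,\dots,E_{k-2}$. Now apply induction.

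(2) The point $\frac{35}{72}\in M_0$ is fixed by $f$, and we take it as $O_0$. Put
$$
O_{k+1}=\tfrac13O_k\cup\left(\tfrac23+\tfrac13O_k\right).
$$
By \eqref{self} and the formula for $f$ on $R$, this is a periodic orbit with the required properties.
\end{proof}

\noindent{\bf Step 2}: {\it The continuum.} Let
$$
X=\{(x_0,x_1,\dots)\in I^{\mathbb N}: f(x_{n+1})=x_n\ \text{for all}\ n\geq0\},
$$
and let $p_n:X\to I$ be the coordinate projections. The space $X$ is a chainable continuum. The shift
$$
s(x_0,x_1,\dots)=(f(x_0),x_0,x_1,\dots)
$$
is a homeomorphism of $X$, and $p_0\circ s^{-n}=p_n$.

\begin{lem}\label{hd}
$X$ is a $\lambda$-dendroid.
\end{lem}

\begin{proof}
We must show that every indecomposable subcontinuum of $X$ is a point. Let $d$ be the supremum of $\diam p_0(K)$ over all indecomposable subcontinua $K$ of $X$, points included. Consider a nondegenerate indecomposable subcontinuum $K$.

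By \eqref{renorm} and the definition of $f$, a point $y\in E_0$ has exactly one preimage under $f$, namely $(35/9-y)/7$, and this preimage lies in $E_0$. So $p_n$ maps the open set $p_n^{-1}(E_0)$ homeomorphically onto the interval $E_0$. If $K$ met this open set, then $K$ would contain an arc in it. A smaller subarc would be a proper subcontinuum of $K$ with nonempty interior, and $K$ would be decomposable. Hence no point of $K$ has a coordinate in $E_0$.

It follows from \eqref{renorm} that the coordinates of each point of $K$ alternate between $L$ and $R$. Since $K$ is connected, $p_0(K)$ lies in $L$ or in $R$. In the second case we replace $K$ by $s(K)$. This does not change $\diam p_0(K)$, because $f$ is a translation on $R$. So we may assume that all even coordinates of points of $K$ lie in $L$. By \eqref{renorm}, the map
$$
(x_0,x_1,x_2,\dots)\longmapsto(3x_0,3x_2,3x_4,\dots)
$$
embeds $K$ in $X$. Its image is indecomposable, so $3\diam p_0(K)\leq d$.

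We conclude that $d\leq d/3$, that is, $d=0$. If $K$ is any indecomposable subcontinuum, then so is $s^{-n}(K)$. Thus $p_n(K)=p_0(s^{-n}(K))$ is a point for every $n$, and $K$ is a point.
\end{proof}

\noindent{\bf Step 3}: {\it Lifting homeomorphisms through $f$.} Let $\mathcal H$ be the group of homeomorphisms of $I$ which fix $C$ pointwise. Its elements are increasing and preserve every interval with ends in $C$.

Choose an increasing homeomorphism $v_*$ of $[\frac13,\frac23]$ which has no fixed point in $E_0$ and satisfies $v_*(\frac49)=\frac59$. Define $v\in\mathcal H$ by $v(x)=3^{-j}v_*(3^jx)$ for $x\in E_j$, and $v(x)=x$ elsewhere. Every point of $E_j$ has an infinite $v$-orbit. The intervals $v^m(M_j)$, $m\in\Z$, have disjoint interiors and cover $E_j$.

\begin{lem}\label{lift}
There is a homomorphism $\Phi:\mathcal H\to\mathcal H$ such that, for all $u\in\mathcal H$:
\begin{enumerate}
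\item $f\circ\Phi(u)=u\circ f$;
\item $\Phi(u)$ commutes with $v$;
\item $\Phi(u)$ preserves each of the intervals $R_j$, $M_j$ and $E_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $J$ be one of the intervals $R_j$ or $M_j$. By (c), $u$ preserves $f(J)$, so we may define
$$
\Phi(u)|_J=(f|_J)^{-1}\circ u\circ f|_J.
$$
This is an increasing homeomorphism of $J$. By (a), it fixes $J\cap C$ pointwise. On $v^m(M_j)$, for $m\neq0$, define
$$
\Phi(u)=v^m\circ\Phi(u)|_{M_j}\circ v^{-m},
$$
and finally put $\Phi(u)(0)=0$.

The intervals $R_j$ and $v^m(M_j)$ cover $(0,1]$ and overlap only in end points, which are fixed by the maps just defined. So $\Phi(u)$ is an increasing bijection of $I$, and hence a homeomorphism. It fixes $C$, because $C\subset\{0\}\cup\bigcup_jR_j$. On each of the intervals, $\Phi(u)$ is obtained from $u$ by restriction and a fixed conjugation. Thus $\Phi$ is a homomorphism, and (3) is clear.

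The maps $\Phi(u)$ and $v$ commute on each $E_j$ by construction, and $v$ is the identity elsewhere. This gives (2).

The equation in (1) holds on $R_j$, on $M_j$ and at $0$ by definition. If $m\neq0$, then by (b) the map $f$ is constant on $v^m(M_j)$ with a value in $C$. Since $\Phi(u)$ preserves this interval and $u$ fixes that value, (1) holds there too.
\end{proof}

\noindent{\bf Step 4}: {\it The actions.} For $u\in\mathcal H$, define
$$
\widehat u(x_0,x_1,x_2,\dots)=\big(u(x_0),\ \Phi(u)(x_1),\ \Phi^2(u)(x_2),\ \dots\big).
$$
By Lemma \ref{lift}(1), $\widehat u$ maps $X$ continuously into $X$. The assignment $u\mapsto\widehat u$ is a homomorphism from $\mathcal H$ to the homeomorphism group of $X$. Comparing coordinates, we find that
\begin{equation}\label{conj}
s^{-1}\circ\widehat u\circ s=\widehat{\Phi(u)}.
\end{equation}

Fix $k\in\{0,1,2,\dots\}\cup\{\infty\}$. Let $v_k\in\mathcal H$ agree with $v$ on $\bigcup_{j<k}E_j$ and be the identity elsewhere; thus $v_\infty=v$. Put $t=\widehat{v_k}$. By Lemma \ref{lift}(2) and (3), every element in the image of $\Phi$ commutes with $v_k$. By \eqref{conj}, the homeomorphism
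$$
s^{-n}ts^n=\widehat{\Phi^n(v_k)}
$$
therefore commutes with $t$ for every $n\geq1$. In view of \eqref{pres}, $s$ and $t$ define an action of $\Z\wr\Z$ on $X$.

\medskip
\noindent{\bf Step 5}: {\it The finite orbits.} Suppose that $x\in X$ has a finite orbit under this action. Then $x$ is periodic under $s$, so $x_0$ is periodic under $f$. For all $m\in\Z$ and $n\geq0$, we have
$$
p_0(t^ms^nx)=v_k^m(f^n(x_0)).
$$
If $f^n(x_0)$ belonged to $E_j$ for some $j<k$, these points would be distinct for distinct $m$. So the $f$-orbit of $x_0$ misses $E_j$ for all $j<k$.

\noindent{\bf Case 1.} $k=\infty$. This contradicts Lemma \ref{per}(1). Hence the action has no finite orbit, which proves Theorem \ref{main}(1).

\noindent{\bf Case 2.} $k<\infty$. By Lemma \ref{per}(1), every finite orbit has at least $2^k$ points. It remains to find one of this size. The points of $X$ all of whose coordinates lie in $O_k$ form a single $s$-orbit $\widehat O_k$ with $2^k$ elements.

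Suppose that $u\in\mathcal H$ fixes $O_k$ pointwise, and let $y\in O_k$. By Lemma \ref{per}(2), $y$ lies in an interval $J$ which is $M_k$ or some $R_j$. Then $\Phi(u)(y)\in J$ and
$$
f(\Phi(u)(y))=u(f(y))=f(y).
$$
As $f$ is injective on $J$, we get $\Phi(u)(y)=y$. So $\Phi(u)$ also fixes $O_k$ pointwise.

Now $v_k$ fixes $O_k$ pointwise, and hence so does every $\Phi^n(v_k)$. Therefore $t$ fixes $\widehat O_k$ pointwise, and $\widehat O_k$ is an orbit of $\Z\wr\Z$. This proves Theorem \ref{main}(2). \qed

\begin{rem}
The example in Theorem \ref{main}(1) is sharp in three respects. The group cannot be abelian or nilpotent, by Theorem \ref{fixed}. It cannot be replaced by a solvable group of finite Hirsch length, by Theorem \ref{rank}; as every proper quotient of $\Z\wr\Z$ has finite Hirsch length, this also shows that the action is faithful. Finally, no amenable counterexample with a countable group can be arcwise connected, since by \cite[Theorem 1.2]{SY} such a group has an orbit of at most two points on every uniquely arcwise connected continuum.
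\end{rem}

Two questions are not decided here. We do not determine exactly which solvable groups of infinite Hirsch length can act on a $\lambda$-dendroid without finite orbits. Also, in case (2) of Theorem \ref{structure} the Cantor set carries an invariant probability measure, but for nonamenable $G$ we do not know whether this measure always lifts to an invariant measure on $X$.

\end{document}
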